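\documentclass{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Width-independent Drell-Yan signals of $Z^\prime$ and $W^\prime$ bosons\\
in the 4D Composite Higgs Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a lower bound on the Drell-Yan signal of the 4D Composite Higgs Model
that holds for all resonance widths and heavy-fermion spectra. In a mass window
that opens at or below the decay threshold, a weighted mean of
$-\ln(\sigma/\sigma_{\rm SM})$ exceeds an explicit positive function of the
gauge parameters. If the window contains the resonances, the minimum is attained
at zero width, so broadening can only increase this deficit. The bound applies
to the charged current and, when electroweak symmetry breaking is neglected, to
the backward angular component of the neutral current.
\end{abstract}

\maketitle

\section{Introduction and model setup}

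A Higgs boson that is a pseudo-Goldstone state of a new strong sector is
naturally lighter than the other states of that sector \cite{KG}. The 4D
Composite Higgs Model (4DCHM) \cite{DRT} realises the coset $SO(5)/SO(4)$
\cite{ACP} with one layer of resonances. Its five $Z'$ and three $W'$ bosons are
controlled by a scale $f$ and a coupling $g_\rho$, with $m_\rho=fg_\rho$.
Refs.~\cite{source,long} found that Neutral Current (NC) and Charged Current (CC)
Drell-Yan production at the LHC can reveal these bosons at 2--3 TeV when they are
narrow. They also found that the peaks fade once decays into the heavy fermions
$t',b'$ open.

Later studies used the interference dip below the peak
\cite{Accomando,Fiaschi} and treated broad resonances in this and related models
\cite{Fiaschi,LWX,Vignaroli,CMS}. Each of them chooses a width or a fermion
spectrum; Ref.~\cite{Fiaschi}, for example, fixes all widths to 20\% of the mass.
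The oblique parameters $W$ and $Y$ \cite{BPRS,Farina} need no such choice and are
known to be positive \cite{CCMS,EGGM,MRR}, but they describe the cross section
only below the new thresholds.

Here we obtain a bound that holds above the thresholds and across the
resonances, simultaneously for all widths. Dispersion relations for the
logarithm of an amplitude are classical \cite{Bode}, and dividing by a square
root to trade phase for modulus is standard for hadronic form factors
\cite{Geshkenbein,RAS}. Finite-range inequalities for passive media appear in
Ref.~\cite{MEM}. To our knowledge, the finite-window Drell-Yan sum rule below,
the resulting bound and its optimality are new.

Let $s$ be the squared mass of the lepton pair and $z=s-m_W^2$. The transverse
inverse propagator of the charged vectors, including off-diagonal self-energies
\cite{CDD}, is the matrix
\begin{equation}
\Gamma(z)=zZ-M^2+z^2\int_{t_0}^\infty\frac{d\Sigma(t)}{t^2(t-z)} .
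\label{Gamma}
\end{equation}
Here $Z>0$, and $M^2\ge0$ has a single null vector $n$, the $W$ boson. Both
matrices are renormalised at the $W$ pole. We identify them with the tree-level
matrices of the 4DCHM, which defines $f$ and $g_\rho$. The measure $d\Sigma$ is a
sum, over decay channels, of amplitudes times their conjugates. We assume only
that
\begin{equation}
d\Sigma\ge0\ \text{as a matrix},\qquad t_0>0,\qquad \int d\Sigma/t^3<\infty .
\label{hyp}
\end{equation}
Loops of fermions with arbitrary masses and mixings satisfy (\ref{hyp}) if their
threshold lies above the $W$ pole. No expansion in the widths is made.

As in Ref.~\cite{long}, the light quarks and leptons are massless and elementary,
and their vertices are taken at Born level. They couple through a fixed vector
$e$, so the CC amplitude is proportional to $D=e^\dagger\Gamma^{-1}e$. Its residue
at $z=0$ is $g^2=|n^\dagger e|^2/n^\dagger Zn$. In the variable $x=1/z$ we put
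\begin{equation}
K(x)=\frac{\Gamma}{z}=Z-xM^2+\int\frac{d\Sigma(t)}{t^2(tx-1)},\qquad
F(x)=\frac{e^\dagger K(x)^{-1}e}{g^2},\qquad R=|F|^2 .
\label{KF}
\end{equation}
Then $R$ is the ratio of $d\sigma/ds$ to its Born value in the Standard Model (SM)
with the same $g$ and $m_W$. Parton densities and angular cuts cancel in this
ratio.

Resummed loops may produce a Landau pole at $z=-\Lambda^2$. We allow for this by
fixing any $\lambda\ge0$ such that $K(-y)>0$ for all $y>\lambda$. One can take
$\lambda=1/\Lambda^2$, or $\lambda=0$ if there is no such pole.

A subscript 0 on $D$, $K$ and $F$ denotes the zero-width case $\Sigma=0$. Take
equal link scales $f_1=f_2=\sqrt2f$, let $g_0$ be the elementary coupling, and
put $\xi=\sin^2(\langle h\rangle/f)$. The elementary field mixes, with weights
$1-\xi/2$ and $\xi/2$, with composite vectors of squared masses $m_\rho^2$ and
$2m_\rho^2$. Eliminating them gives
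\begin{equation}
\frac1{D_0}=\frac{s}{g_0^2}+f^2\left[\Big(1-\frac\xi2\Big)\frac{s}{m_\rho^2-s}
+\frac\xi2\,\frac{s-m_\rho^2}{2m_\rho^2-s}\right].
\end{equation}
So $D_0$ has zeros at $m_\rho^2$ and $2m_\rho^2$, which interlace with its poles at
$m_W^2$, $M_{W_2}^2$ and $M_{W_3}^2$. To all orders in $\xi$,
\begin{equation}
F_0(x)=\prod_{j=2,3}\frac{x-b_j}{x-a_j},\qquad
a_j=\frac1{M_{W_j}^2-m_W^2},\qquad b_j=\frac1{(j-1)m_\rho^2-m_W^2}.
\label{F0}
\end{equation}
For $\xi\to0$ this becomes
\begin{equation}
F_0(x)=\frac{x-b}{x-a_0},\qquad b=\frac1{m_\rho^2},\qquad a_0=(1-\epsilon)b,
\qquad\epsilon=\frac{g^2}{g_\rho^2}.
\label{F00}
\end{equation}

\section{Drell-Yan analysis at arbitrary width}

Choose a window $m_W^2<s_1<s<s_2$. Put $x_i=1/(s_i-m_W^2)$, so that $x_2<x_1$, and
\[
r(x)=\sqrt{|(x-x_1)(x-x_2)|},\qquad r_y=r(-y).
\]
For $y>\lambda$ define the \emph{mean logarithmic deficit}
\begin{equation}
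\Delta=-\frac1{\pi N}\int_{x_2}^{x_1}\omega(x)\ln R\;dx,\qquad
\omega(x)=\frac{x+\lambda}{(x+y)\,r(x)},\qquad N=1-\frac{y-\lambda}{r_y}.
\label{Delta}
\end{equation}
The weight $\omega/\pi N$ is positive and, by Eq.~(\ref{arcsine}) below,
integrates to one. Thus $e^{-\Delta}$ is a geometric mean of $R$ over the window,
peaks included.

\medskip
\noindent{\bf Theorem.} {\it Let $\Sigma$ satisfy (\ref{hyp}) and let the window
open at or below threshold, $s_1-m_W^2\le t_0$. Then either the CC cross section
has an exact zero between $m_W^2$ and $s_1$, or, for every $y>\lambda$,
\begin{equation}
\Delta\ \ge\ \Delta_0\equiv\frac{2(y-\lambda)}{r_y-y+\lambda}\,\ln F_0(-y)\ >\ 0 .
\label{main}
\end{equation}
If $s_1\le m_\rho^2$ and $s_2\ge M_{W_3}^2$, equality holds for $\Sigma=0$.}

\medskip
\noindent{\it Proof. Step 1: the phase has a fixed sign.}
For ${\rm Im}\,x>0$, Eq.~(\ref{KF}) gives
\[
{\rm Im}\,K=-{\rm Im}\,x\left[M^2+\int\frac{d\Sigma(t)}{t\,|tx-1|^2}\right]\le0 .
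\]
A null vector of $K$ would therefore be annihilated by $M^2$ and by $d\Sigma$, and
hence by $Z$, which is impossible. So $F$ is analytic in the upper half-plane.
With $\psi=K^{-1}e$ we have
$g^2\,{\rm Im}\,F=-\psi^\dagger({\rm Im}\,K)\psi\ge0$. Moreover $F$ is analytic at
infinity with $F(\infty)=1$, and it is positive for $x<-\lambda$.

By the open mapping theorem $F$ has no zeros in the upper half-plane, and
$0\le\arg F\le\pi$ there. The Poisson formula for the bounded harmonic function
$\arg F$ gives the exponential representation \cite{AD}
\begin{equation}
\ln F(x)=\int_{-\lambda}^{\infty}\frac{\varphi(a)\,da}{a-x},\qquad
\varphi(a)=\frac1\pi\arg F(a+i0)\in[0,1],
\label{exp}
\end{equation}
where $\varphi$ has compact support. For almost every real $x$, $\frac12\ln R$ is
the principal value of this integral.

\smallskip
\noindent{\it Step 2: a sum rule.} We use the elementary integrals
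\begin{equation}
\frac1\pi\int_{x_2}^{x_1}\frac{dx}{r(x)}=1,\qquad
\frac1\pi\,{\rm P}\!\!\int_{x_2}^{x_1}\frac{dx}{r(x)(x-a)}=
\begin{cases}1/r(a),&a<x_2,\\ 0,&x_2<a<x_1,\\ -1/r(a),&a>x_1,\end{cases}
\label{arcsine}
\end{equation}
and the partial fractions
\[
\frac{x+\lambda}{(x+y)(x-a)}=\frac1{a+y}
\left[\frac{y-\lambda}{x+y}+\frac{a+\lambda}{x-a}\right].
\]
Insert (\ref{exp}) in (\ref{Delta}) and integrate over $x$ first. The exchange of
integrals is M.~Riesz's identity $\int u\,Hv=-\int v\,Hu$ for the Hilbert
transform $H$, valid for $u\in L^p$, $v\in L^q$ with $1/p+1/q=1$ and $1<p<\infty$
\cite{Titchmarsh}. It applies because $\varphi\in L^3$ and $\omega\in L^{3/2}$ on
the window. Since $\int\varphi\,da/(a+y)=\ln F(-y)$, we obtain
\begin{equation}
\frac N2\,\Delta=\frac{y-\lambda}{r_y}\,\ln F(-y)
+\int_{-\lambda}^{x_2}\omega\varphi\,da-\int_{x_1}^{\infty}\omega\varphi\,da .
\label{sumrule}
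\end{equation}
This identity holds for any window. The unknown phase inside the window enters
only through the spacelike value $F(-y)$.

\smallskip
\noindent{\it Step 3: the outer integrals.} The first integral in (\ref{sumrule})
comes from energies above the window and from beyond the Landau pole. It is
non-negative. For $x>x_1\ge1/t_0$, $F$ is real and meromorphic, and by Step 1 it is
non-decreasing between its poles. As $x$ decreases from infinity, $F$ must
therefore pass through zero before it meets a pole. If it has no zero there, it
stays positive and the second integral vanishes.

\smallskip
\noindent{\it Step 4: loops increase the spacelike form factor.} For $y>\lambda$,
\[
0<K(-y)=K_0(-y)-\int\frac{d\Sigma(t)}{t^2(ty+1)}\le K_0(-y).
\]
Inversion reverses the order of positive matrices, so $F(-y)\ge F_0(-y)$. Also
$F_0(-y)>1$, since $a_j<b_j$. Together with (\ref{sumrule}) this proves
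(\ref{main}).

Finally, for $\Sigma=0$ the function $\varphi$ equals one on the intervals
$(a_j,b_j)$ and vanishes elsewhere. If the window contains these intervals, both
integrals in (\ref{sumrule}) vanish and equality holds. \hfill$\square$

\medskip
The theorem says that the fermions which flatten the peak and fill in the dip
cannot reduce the mean logarithmic deficit. Eq.~(\ref{main}) used nothing specific
to the 4DCHM, and it holds for any number of vectors with the appropriate $F_0$.

\medskip
\noindent{\bf Relation to the $W$ parameter.} Define $W$ by
$F=1-Wz/m_W^2+O(z^2)$. This is the usual oblique parameter up to corrections
suppressed by $m_W^2$ over the new squared masses. Let $y\to\infty$ in
(\ref{sumrule}) and in Step 4. The weight becomes proportional to
$(x+\lambda)/r(x)$, and
\begin{equation}
\frac{m_W^2}{4}\,(x_1+x_2+2\lambda)\,\Delta\ \ge\ W\ \ge\ m_W^2\sum_j(b_j-a_j)
\ \simeq\ \frac{g^2m_W^2}{g_\rho^2m_\rho^2},
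\label{W}
\end{equation}
where the last form holds for $\xi\to0$. The first inequality is an equality when
the phase vanishes outside the window. Data taken on top of broad resonances thus
bound $W$ from above without an expansion in $s/m_\rho^2$.

\medskip
\noindent{\bf Depth of the dip.} The theorem implies $\inf R\le e^{-\Delta_0}$ in
the window. For $\xi\to0$, $\lambda=0$ and $y=b$, Eq.~(\ref{F00}) gives
\begin{equation}
\Delta_0=\frac{2\ln[2/(2-\epsilon)]}{\sqrt{(1+m_\rho^2/s_1)(1+m_\rho^2/s_2)}-1}.
\label{depth}
\end{equation}
For small $\epsilon$ and $s_1\ll m_\rho^2\ll s_2$ this is
$\epsilon\sqrt{s_1}/m_\rho$. It is parametrically larger than the deficit
$2\epsilon s_1/m_\rho^2$ that the contact interaction predicts at the threshold.

Once $y$ is optimised, this bound on the depth is also sharp to leading order in
$\epsilon$. We show this for $(x_1-x_2)^2>4b(x_1+x_2)$, a condition that holds for
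low thresholds. Put
\[
d=\sup_{y>0}\,\frac{y\,[F_0(-y)-1]}{r_y-y}
=\epsilon b\,\sup_{y>0}\frac{y}{(y+a_0)(r_y-y)} .
\]
The last ratio vanishes at $y=0$. At large $y$ it equals
\[
\frac{2}{x_1+x_2}\left[1+\frac1y\left(\frac{(x_1-x_2)^2}{4(x_1+x_2)}-a_0\right)
+O(y^{-2})\right],
\]
so it approaches its limit from above and the supremum is attained at a finite
$y_*$. There $\Delta_0=2d\,[1+O(\epsilon)]$. For $\epsilon$ small enough that $d<1$,
we construct an admissible $\Sigma$ with $R\ge(1-d)^2$ at all $s<s_2$.

Consider
\[
F_*(x)=1-d+d\,\frac{\sqrt{(x-x_1)(x-x_2)}}{x}=1+\int\frac{dm(a)}{a-x},
\]
with the root behaving as $x$ at infinity. The positive measure $m$ has an atom
$d\sqrt{x_1x_2}$ at $a=0$ and density $d\,r(a)/\pi a$ on the window. Clearly
${\rm Re}\,F_*\ge1-d$ for $x>x_2$. By the definition of $d$, the functions
$F_*(-y)$ and $F_0(-y)$ are tangent at $y_*$. With $u^2=\epsilon b$ this reads
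\[
\int\frac{dm(a)}{(a+y_*)^k}=\frac{u^2}{(a_0+y_*)^k},\qquad k=1,2 .
\]
On $L^2(m)$ let $A$ be multiplication by $a$, let $v$ be the constant function 1,
and put $B=A+vv^\dagger$ and $h(a)=(a_0+y_*)/[u(a+y_*)]$. Tangency gives
$\|h\|=1$, $v^\dagger h=u$ and $h^\dagger Bh=b$. The inverse of
\[
\mathcal K=\begin{pmatrix}1&v^\dagger\\ v&B-x\end{pmatrix}
\]
has upper left entry $1+v^\dagger(A-x)^{-1}v=F_*$. Eliminate the subspace
orthogonal to $h$, on which $B$ compresses to $B_\perp$. This leaves
\[
K=\begin{pmatrix}1&u\\ u&b-x\end{pmatrix}+C^\dagger(x-B_\perp)^{-1}C,
\]
where $C$ consists of the projections of $v$ and $Bh$ on that subspace. The first
term is $K_0$ of the model (\ref{F00}), in the basis where $e=(g,0)$ and
$M^2={\rm diag}(0,1)$.

The operator $B$ is strictly positive, because the null vector of $A$ is isolated
and is not orthogonal to $v$. Also $B\le x_1$, because an eigenvalue above $x_1$
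would be a zero of $F_*$. The spectrum of $B_\perp$ therefore lies in $(0,x_1]$,
and by the spectral theorem the second term is a self-energy obeying (\ref{hyp})
with $t_0=s_1$. Finally $\mathcal K(-y)>0$ for $y>0$, so $\lambda=0$. This proves
sharpness within the class (\ref{hyp}). We do not claim that the minimal fermion
content of the 4DCHM generates this particular $\Sigma$.

\medskip
\noindent{\bf Neutral current.} Here we neglect electroweak symmetry breaking,
that is, terms of order $\xi$ and $m_Z^2/s$. The triplet and hypercharge vectors
then do not mix, and each chiral amplitude is proportional to
\[
g^2T_3^qT_3^\ell\,F+g'^2Y_qY_\ell\,F_B ,
\]
where $F_B$ is defined as in (\ref{KF}) for the hypercharge sector. With $\theta$
the quark--lepton angle, write the partonic angular distribution as
$\sigma_+(1+\cos\theta)^2+\sigma_-(1-\cos\theta)^2$. The coefficient $\sigma_-$
involves only opposite chiralities, for which $T_3^qT_3^\ell=0$. Hence
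\begin{equation}
R_-\equiv\sigma_-/\sigma_-^{\rm SM}=|F_B|^2
\end{equation}
for every quark flavour. The theorem and its consequences apply to $R_-$, with
$F_0$ given by (\ref{F00}) and $\epsilon$ replaced by $2g'^2/g_\rho^2$. The factor
two arises because the hypercharge field mixes with both the $SU(2)_R$ and the
$U(1)_X$ resonance.

Of the two lighter active neutral states, only $Z_2$ enters $R_-$. The other one,
$Z_3$, is the isospin partner of the state $W_2$ that enters $R$. Each therefore
has its own guaranteed deficit, even when their peaks overlap completely. The
theorem does not apply to the angle-integrated NC spectrum, which is a sum of
several squared amplitudes.

\medskip
\noindent{\bf Size of the effect.} Present limits on top partners are about
1.5 TeV \cite{Vignaroli}. Loops containing a heavy fermion then have no absorptive
part below that energy. Table~\ref{tab} evaluates (\ref{W}) for these loops in the
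window 1.5--3.5 TeV. At the benchmark of Ref.~\cite{source}, the geometric mean of
the CC cross section lies at least 16\% below the SM for any $\Lambda\ge5$ TeV,
whatever the width. Using the exact masses of Ref.~\cite{long} in (\ref{F0})
lowers the CC entries of that row by about 2\% of their value.

\begin{table}[h]
\begin{tabular}{cc|cc|cc}
\hline
 & & \multicolumn{2}{c|}{CC} & \multicolumn{2}{c}{NC ($R_-$)}\\
$f$ [TeV] & $g_\rho$ & $\Lambda=\infty$ & $\Lambda=5$ TeV
 & $\Lambda=\infty$ & $\Lambda=5$ TeV\\
\hline
1.2 & 1.8 & 0.213 & 0.184 & 0.128 & 0.111\\
1.5 & 2.2 & 0.061 & 0.053 & 0.037 & 0.032\\
3.9 & 1.2 & 0.102 & 0.088 & 0.061 & 0.053\\
\hline
\end{tabular}
\caption{Lower bound $4\epsilon/[m_\rho^2(x_1+x_2+2\lambda)]$ on $\Delta$, for
$\xi\to0$, $g=0.65$ and $g'=0.357$. The first benchmark is from
Ref.~\cite{source}, the others from Ref.~\cite{Fiaschi}.}
\label{tab}
\end{table}

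The light channels $t\bar b$, $WZ$ and $Wh$ can be included in $\Sigma$ in two
ways. One can lower $\sqrt{s_1}$ to $m_W+m_Z$, in which case the theorem applies as
it stands and (\ref{depth}) gives about 0.008 for the first benchmark. Or one can
keep the high window and retain the last term of (\ref{sumrule}). That term
involves only the phase below the window, which is $\varphi\simeq g^2/16\pi^2$ for
the SM $t\bar b$ loop and reflects the running of $g$. The table omits it,
together with the other electroweak corrections.

A measurement of $\Delta$ requires the line shape in $s$ to be resolved, since
averaging $R$ within a bin lowers $\Delta$. If $\ln R$ varies by at most $\delta$ in
each bin, Hoeffding's lemma \cite{Hoeffding} limits the loss to $\delta^2/8$ for
bin averages taken with the weight $\omega$. The method is thus suited to broad
resonances, where peak searches are weakest. The CC spectrum must be unfolded from
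the transverse mass, and $R_-$ requires the statistical assignment of the quark
direction. We have not simulated these steps and quote no collider significance.

In summary, the Drell-Yan test of the 4DCHM does not depend on the resonances
being narrow. Within the framework (\ref{Gamma})--(\ref{hyp}), an upper limit on
$\Delta$ excludes all $(f,g_\rho)$ for which $\Delta_0$ exceeds it. For the chosen
$s_1$ and $\lambda$, this exclusion needs no scan over fermion masses, mixings or
widths.

\end{document}
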